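\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\nf}{\natural}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A normal form for matrix Lax pairs of lattice equations]{A normal form for matrix Lax pairs of lattice equations: gauge equivalence, poor Lax pairs, and Miura-type transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study matrix Lax representations (MLRs) of autonomous evolutionary lattice equations up to local rational gauge transformations. The size of the matrices, the number of components, and the number of shifts are arbitrary. We answer three questions.

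1. When are two MLRs gauge equivalent? We give an explicit normal form and prove that two MLRs are gauge equivalent if and only if their normal forms are conjugate by a matrix that depends on the spectral parameter alone.

2. When is an MLR gauge equivalent to a poor one, that is, to one that is independent of the spectral parameter, diagonal, or trivial? This question was posed by S.~Igonin. We give necessary and sufficient conditions in terms of finite-dimensional linear algebra.

3. What is the least number of shifts that can be reached by gauge transformations and relabelings of components?

For semisimple Lax matrices we also prove that finitely many traces of monodromy matrices are complete gauge invariants, and that a non-removable parameter stays non-removable under every nondegenerate Miura-type transformation. As an application, no MLR obtained by such a transformation from the standard MLRs of the Narita--Itoh--Bogoyavlensky and Zhang--Chen lattices is gauge equivalent to a poor one.
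\end{abstract}

\maketitle

\section{Introduction and the main ideas}

A Lax pair is evidence of integrability of a lattice equation only if it cannot be made degenerate by a gauge transformation, for instance by removing the spectral parameter. Similarly, a Lax pair is new only if it is not gauge equivalent to a known one. This paper gives necessary and sufficient conditions that settle both matters. We work in the setting of S.~Igonin~\cite{Ig25}.

Let $u=(u^1,\dots,u^N)$ be a function of an integer $n$ and of time $t$. The symbol $u_\ell=(u^1_\ell,\dots,u^N_\ell)$ stands for $u(n+\ell,t)$, and the $u^i_\ell$ are treated as independent variables. Consider an equation
\begin{equation}\label{eq}
\pd_t(u^i)=f^i(u_\alpha,\dots,u_\beta),\qquad i=1,\dots,N,
\end{equation}
with rational $f^i$. We use the fields
\[
K=\CC(\la),\qquad \cF_0=\CC(u^i_\ell:\ 1\le i\le N,\ \ell\in\ZZ),\qquad \cF=\cF_0(\la).
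\]
The shift $\cS$ is the $K$-automorphism of $\cF$ with $\cS(u_\ell)=u_{\ell+1}$. The total derivative $D_t$ is the $K$-derivation with $D_t(u^i_\ell)=\cS^\ell(f^i)$. Matrices are of size $d\times d$ and have entries in $\cF$ unless stated otherwise. A matrix is called \emph{constant} if its entries lie in $K$. Thus a constant matrix may depend on $\la$.

\begin{definition}
A \emph{matrix Lax representation} (MLR) of~\eqref{eq} is a pair $(M,U)$ such that $M$ is invertible and
\[
D_t(M)=\cS(U)M-MU.
\]
The matrix $M$ is its \emph{$\cS$-part}. An invertible matrix $g$, called a \emph{gauge transformation}, acts on MLRs by
\[
g\cdot(M,U)=\big(\cS(g)Mg^{-1},\ D_t(g)g^{-1}+gUg^{-1}\big).
\]
MLRs in one orbit are \emph{gauge equivalent}. We use the same term for the matrices $M$ and $\cS(g)Mg^{-1}$ alone. We say that $M$, or $(M,U)$, is \emph{of order $\le p$} if $M=M(u_0,\dots,u_p)$, where $p\ge0$. The argument $\la$ is omitted.
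\end{definition}

Taking $g=M$ gives $g\cdot(M,U)=(\cS(M),\cS(U))$. So an MLR is gauge equivalent to all its shifts, and one of these is of order $\le p$ for some $p$. The order can also be changed by a \emph{relabeling}
\begin{equation}\label{relab}
u^i_\ell\mapsto u^i_{\ell+r_i},\qquad r_1,\dots,r_N\in\ZZ,
\end{equation}
which is an invertible change of variables in~\eqref{eq}.

\begin{definition}[\cite{Ig25}]
An MLR is \emph{trivial} if $M,U$ are constant. It is \emph{poor} if it is trivial, or $M,U$ are diagonal, or $M,U$ do not depend on $\la$.
\end{definition}

We say that $\la$ is \emph{removable} from an MLR, or from a matrix $M$, if some gauge equivalent MLR, or matrix, does not depend on $\la$.

\begin{definition}
A \emph{Miura-type transformation} (MT) is a rational substitution $u=\Phi(v_\ell,\dots)$, independent of $\la$, which maps solutions of an evolutionary lattice equation for $v$ to solutions of~\eqref{eq}. We call it \emph{nondegenerate} if the functions $\cS^\ell(\Phi^i)$ are algebraically independent over $\CC$. Then $u_\ell\mapsto\cS^\ell(\Phi)$ defines an embedding $\Phi^*$ of $\cF$ in $\cF'=\cF'_0(\la)$, where $\cF_0'=\CC(v^i_\ell)$. It commutes with $\cS$ and $D_t$, so $(\Phi^*M,\Phi^*U)$ is an MLR of the equation for $v$.
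\end{definition}

The following is known. For MLRs of order $\le2$, the paper~\cite{Ig25} gives sufficient conditions for gauge equivalence to an MLR of order $0$, and a criterion for gauge equivalence to a trivial MLR. In~\cite[Remark~6]{Ig25} it is asked how to recognize the MLRs that are gauge equivalent to poor ones. For arbitrary order, a sufficient condition for lowering the order by one is given in~\cite{Ig24}. In~\cite{Ig26a} this condition is shown to be necessary, and the triviality criterion is extended to all orders.

The closest work is~\cite{Ig26b}. It introduces gauge invariants which yield \emph{necessary} conditions for gauge equivalence and \emph{sufficient} conditions for non-removability of $\la$. To our knowledge, no necessary and sufficient condition has been given for either property, or for gauge equivalence to a diagonal MLR.

Our main idea is to fix complex vectors $a_0,\dots,a_{p-1}$ and to use as a frame the transfer matrix along the sequence $a_0,\dots,a_{p-1},u_0,\dots,u_{p-1}$. In this frame the only remaining gauge freedom is conjugation by a constant matrix. We call the resulting MLR $(M^\nf,U^\nf)$ the \emph{normal form}. Sections~\ref{sgauge} and~\ref{smt} contain the following results.
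\begin{itemize}
\item Theorem~\ref{tequiv} reduces gauge equivalence of two arbitrary MLRs to a linear algebraic system in $d^2$ unknowns, and lists all gauge transformations between them.
\item Theorem~\ref{topt} shows that the normal form realizes at once every possible reduction of the order, of the structure group, and of the dependence on $\la$. It strengthens \cite[Theorem~1]{Ig25} and requires no hypothesis on $M$.
\item Theorem~\ref{tpoor} answers the question on poor MLRs.
\item Theorem~\ref{torder} computes the least order attainable by gauge transformations together with relabelings.
\item Theorem~\ref{ttrace} gives a finite complete system of gauge invariants for semisimple $\cS$-parts.
\item Theorem~\ref{tmt} gives conditions on $M$ which ensure that, for \emph{every} nondegenerate MT, the transformed MLR has a non-removable parameter, or is not gauge equivalent to any poor MLR.
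\end{itemize}
In Section~\ref{sex} we apply these results to the examples of~\cite{Ig25}.

\begin{remark}
Several ideas used below have earlier sources. For $p=1$ our gauge transformation is that of~\cite[Theorem~3]{Ig25}, where it is applied under an additional hypothesis in order to lower the order. Normal forms attached to a base point are used for zero-curvature representations of PDEs in~\cite{IM}. The infinitesimal condition in Theorem~\ref{tpoor}(1) is modelled on M.~Marvan's obstruction to removability for PDEs~\cite{Mar}. Comparing cocycles through loops at a base point and through periodic orbits is a method of non-abelian Liv\v sic theory~\cite{Par,Sch,Sad}.
\end{remark}

\begin{remark}
As in~\cite{Ig25}, equations, MLRs, and gauge transformations are autonomous here. The papers~\cite{Ig26a,Ig26b} also allow non-autonomous ones, for which we obtain only the reduction in Remark~\ref{rnonaut}. They allow meromorphic dependence on $\la$ as well. Theorems~\ref{tequiv}--\ref{ttrace} and their proofs remain valid when $K$ is the field of meromorphic functions on $\CC$ and $\cF=K(u^i_\ell)$. Theorem~\ref{tmt} uses rationality in $\la$.
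\end{remark}

\section{Results on gauge equivalence of matrix Lax representations}\label{sgauge}

Let $M$ be invertible and of order $\le p$. A \emph{word} is a finite sequence $w=w_0\dots w_{m-1}$ whose letters are vectors in $\CC^N$ or $N$-component variables. Concatenation of words is denoted by juxtaposition. For $m\ge p$ set
\[
T(w)=M(w_{m-p-1},\dots,w_{m-1})\cdots M(w_1,\dots,w_{p+1})\,M(w_0,\dots,w_p).
\]
There are $m-p$ factors, and the empty product is $I$. For a word $y$ of length $p$ we have
\begin{equation}\label{concat}
T(w\,y\,w')=T(y\,w')\,T(w\,y).
\end{equation}
Throughout, $x$ denotes the word $u_0\dots u_{p-1}$. Objects built from a second matrix $M'$ carry a prime.

\begin{remark}\label{radm}
A rational function is \emph{defined} at a substitution for some of its variables if it can be written as a fraction whose denominator does not become the zero polynomial. Such functions form a ring closed under partial derivatives. Substitution of complex numbers is a homomorphism of this ring, and it commutes with derivatives in the remaining variables.

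Call $a\in(\CC^N)^p$ \emph{admissible} for $M$ if all factors of $T(ax)$ and $T(xa)$, that is, the matrices
\[
M(a_j,\dots,a_{p-1},u_0,\dots,u_j),\qquad M(u_j,\dots,u_{p-1},a_0,\dots,a_j),\qquad 0\le j<p,
\]
are defined and invertible. This only requires that finitely many nonzero polynomials stay nonzero. Hence a generic word is admissible for any given finite set of matrices. The letters $a_j$ need not be equal, so $M$ may be singular on constant sequences.
\end{remark}

\begin{definition}
Let $a$ be admissible and put $A=T(ax)$. The \emph{normal form} of $(M,U)$ at $a$ is the MLR $A^{-1}\cdot(M,U)$, that is,
\begin{equation}\label{nf}
M^\nf=T(a\,u_1\dots u_p)^{-1}\,T(a\,u_0\dots u_p),\qquad U^\nf=A^{-1}UA-A^{-1}D_t(A).
\end{equation}
For $p=0$ the word $a$ is empty and $(M^\nf,U^\nf)=(M,U)$.
\end{definition}

The first assertion of the next lemma is proved as in~\cite[proof of Theorem~1]{Ig26a}.

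\begin{lemma}\label{lsupp}
Let $M,M'$ be invertible and of order $\le p$, and let $g$ be any matrix with $\cS(g)M=M'g$. Then $g=g(x)$; for $p=0$ this means that $g$ is constant. If $w$ is a word of variables in which any $p+1$ consecutive letters are distinct, then
\begin{equation}\label{tel}
g(w^+)\,T(w)=T'(w)\,g(w^-),
\end{equation}
where $w^-$ and $w^+$ consist of the first and the last $p$ letters of $w$.
\end{lemma}
\begin{proof}
Suppose $g$ is not constant. Let $k$ and $m$ be the least and the greatest $\ell$ such that $g$ depends on $u_\ell$. If $m\ge p$, then $\cS(g)=M'gM^{-1}$ does not depend on $u_{m+1}$, which is false. If $k<0$, then $g=M'^{-1}\cS(g)M$ does not depend on $u_k$, which is also false. So $g=g(x)$, and
\[
g(w_1,\dots,w_p)\,M(w_0,\dots,w_p)=M'(w_0,\dots,w_p)\,g(w_0,\dots,w_{p-1}).
\]
Applying this identity to each factor of $T(w)$ gives~\eqref{tel}.
\end{proof}

\begin{theorem}\label{tequiv}
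Let $(M,U)$ and $(M',U')$ be MLRs of~\eqref{eq} of order $\le p$, and let $a$ be admissible for $M$ and $M'$.
\begin{enumerate}
\item The matrices $g$ satisfying $\cS(g)M=M'g$ are exactly the matrices $g=A'CA^{-1}$, where $C$ is constant and $CM^\nf=M'^{\nf}C$.
\item The two MLRs are gauge equivalent if and only if the system
\begin{equation}\label{lin}
CM^\nf=M'^{\nf}C,\qquad CU^\nf=U'^{\nf}C
\end{equation}
has a solution $C\in\GL_d(K)$. The map $C\mapsto A'CA^{-1}$ is a bijection from such solutions to the gauge transformations that take $(M,U)$ to $(M',U')$.
\end{enumerate}
\end{theorem}
\begin{proof}
For any matrix $g$ put $C=A'^{-1}gA$. The equation $\cS(g)M=M'g$ is equivalent to $\cS(C)M^\nf=M'^{\nf}C$. So for (1) it is enough to show that this equation forces $C$ to be constant.

Let $y$ be a word of $p$ new variables. By Lemma~\ref{lsupp},
\[
T'(yx)^{-1}\,g(x)\,T(yx)=g(y).
\]
Hence all derivatives of the left-hand side with respect to $x$ vanish. The left-hand side is defined at $y=a$, and its value there is $C$. By Remark~\ref{radm}, all derivatives of $C$ with respect to $x$ vanish. Thus $C$ is constant.

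An invertible $g$ takes $(M,U)$ to $(M',U')$ if and only if $C$ takes $(M^\nf,U^\nf)$ to $(M'^{\nf},U'^{\nf})$. By (1) such a $C$ is constant, so it acts by conjugation. This proves (2).
\end{proof}

After clearing denominators and comparing coefficients of monomials in the $u^i_\ell$, system~\eqref{lin} becomes a finite homogeneous linear system over $K$. The MLRs are gauge equivalent exactly when $\det C$ does not vanish identically on its solution space.

\begin{remark}\label{rnonaut}
Suppose all functions may also depend rationally on $n$ and $t$. Evaluate the factors of $A$, from right to left, at $n-p,\dots,n-1$. The displayed identity in the last proof then has right-hand side $g(n-p,t,y)$. So the same proof shows that every gauge transformation between two normal forms depends on $n,t,\la$ only.
\end{remark}

In the next theorem the second MLR is unknown in practice. For this reason we assume neither that its order is $\le p$ nor that $a$ is admissible for it.

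\begin{theorem}\label{topt}
Let $(M,U)$ be an MLR of order $\le p$, and let $a$ be admissible for $M$. Let $(M',U')$ be any gauge equivalent MLR. Then there is $C\in\GL_d(K)$ such that $(CM^\nf C^{-1},CU^\nf C^{-1})$ has all those of the following properties that $(M',U')$ has:
\begin{enumerate}
\item[(a)] the $\cS$-part is of order $\le q$, for a given $q$;
\item[(b)] the $\cS$-part is constant;
\item[(c)] both matrices are independent of $\la$;
\item[(d)] the first matrix takes values in $G$ and the second in the Lie algebra of $G$, for a given algebraic subgroup $G\subset\GL_d$ defined over $K$.
\end{enumerate}
In particular, $M^\nf$ has the least order in the gauge orbit of $M$.
\end{theorem}
\begin{proof}
Shifting $(M',U')$ if necessary, we may assume that it is of order $\le p'$ for some $p'\ge p$.

We first reduce to the case $p'=p$. For a generic complex word $b$ of length $p'-p$, the factors of the constant matrix $T(ba)$ are defined and invertible, because $a$ is admissible. Regard $M$ as a matrix of order $\le p'$ and replace $a$ by $ba$. Then $A$ is replaced by $A\,T(ba)$, so the normal form changes by a constant conjugation. The rest of the proof uses only that the factors of $A$ are defined and invertible. So we may assume $p'=p$.

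Now $(M',U')=g\cdot(M,U)$ with $g=g(x)$. Adjoin two words $y,z$, each of $p$ new variables, which are fixed by $\cS$ and annihilated by $D_t$. Put
\[
h=T(yz)\,T(yx)^{-1},\qquad h'=T'(yz)\,T'(yx)^{-1}.
\]
By~\eqref{tel} we have $h'g(x)=g(z)h$. Therefore
\begin{equation}\label{hh}
h'\cdot(M',U')=\big(g(z)h\big)\cdot(M,U).
\end{equation}

The left-hand side of~\eqref{hh} inherits each of the properties (a)--(d) from $(M',U')$, with $y,z$ regarded as parameters. For (b) and (c) this is clear. For (d), the matrix $h'$ takes values in $G$, and hence $D_t(h')h'^{-1}$ takes values in its Lie algebra. For (a), the $\cS$-part equals
\[
T'(yz)\;T'(y\,u_1\dots u_p)^{-1}\,T'(y\,u_0\dots u_p)\;T'(yz)^{-1}.
\]
In the two middle terms, the first argument of each factor $M'$ is $u_0$ or a letter of $y$. If $M'$ depends only on its first $q+1$ arguments, then no $u_\ell$ with $\ell>q$ occurs.

Choose $a'\in(\CC^N)^p$ such that $g(a')$ and the factors of $T(aa')$ are defined and invertible. The right-hand side of~\eqref{hh} is defined at $(y,z)=(a,a')$. Its value there is $(CM^\nf C^{-1},CU^\nf C^{-1})$ with $C=g(a')T(aa')$. Each of (a)--(d) is expressed by the vanishing of some derivatives with respect to $u^i_\ell$ or $\la$, or by polynomial equations over $K$ in the matrix entries. Such conditions survive the substitution.
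\end{proof}

Any matrix $Z$ can be written as $Z=\sum_k\varphi_kZ_k$, where the $Z_k$ are constant and the $\varphi_k\in\cF$ are linearly independent over $K$. For instance, one can take for the $\varphi_k$ monomials in the $u^i_\ell$ divided by a common denominator. We call the $Z_k$ the \emph{coefficients} of $Z$.

\begin{theorem}\label{tpoor}
Let $(M^\nf,U^\nf)$ be the normal form of an MLR $(M,U)$ at any admissible word.
\begin{enumerate}
\item The parameter $\la$ is removable from $(M,U)$ if and only if there is a constant matrix $X$ such that
\begin{equation}\label{rem}
\pd_\la(M^\nf)=[X,M^\nf],\qquad \pd_\la(U^\nf)=[X,U^\nf].
\end{equation}
\item $(M,U)$ is gauge equivalent to a diagonal MLR if and only if all coefficients of $M^\nf$ and $U^\nf$ commute with each other and are diagonalizable over $K$.
\item $(M,U)$ is gauge equivalent to a trivial MLR if and only if $M^\nf$ is constant.
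\end{enumerate}
Thus $(M,U)$ is gauge equivalent to a poor MLR if and only if at least one of these three conditions holds.
\end{theorem}
\begin{proof}
(1) Suppose $\la$ is removable. By Theorem~\ref{topt}, there is $C\in\GL_d(K)$ such that $CM^\nf C^{-1}$ and $CU^\nf C^{-1}$ do not depend on $\la$. Differentiating them gives~\eqref{rem} with $X=-C^{-1}\pd_\la(C)$.

Conversely, suppose~\eqref{rem} holds. We need a gauge transformation that is rational in $\la$. Choose $\la_0\in\CC$ at which $X,M^\nf,U^\nf$ are defined. Let $Y$ be the solution of $\pd_\la(Y)=XY$, $Y(\la_0)=I$, with entries in $\CC[[\la-\la_0]]$. For $Z=M^\nf$ and $Z=U^\nf$, expanded in powers of $\la-\la_0$, equation~\eqref{rem} gives $\pd_\la(Y^{-1}ZY)=0$. Hence
\begin{equation}\label{rem2}
M^\nf\,Y=Y\,\big(M^\nf|_{\la=\la_0}\big),\qquad U^\nf\,Y=Y\,\big(U^\nf|_{\la=\la_0}\big).
\end{equation}
Like~\eqref{lin}, this is a finite linear system for $Y$ with coefficients in $K$. It has an invertible solution over the extension field $\CC((\la-\la_0))$. The solution space over that field is spanned by solutions over $K$. So the determinant is a nonzero polynomial on the solution space over $K$. Since $K$ is infinite, \eqref{rem2} has a solution in $\GL_d(K)$. Its inverse removes $\la$ from the normal form.

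(2) Apply Theorem~\ref{topt} to the group of diagonal matrices. It shows that $(M,U)$ is gauge equivalent to a diagonal MLR if and only if $CM^\nf C^{-1}$ and $CU^\nf C^{-1}$ are diagonal for some $C\in\GL_d(K)$. By the linear independence of the $\varphi_k$, this means that $C$ diagonalizes all the coefficients. A family of matrices is simultaneously diagonalizable over $K$ if and only if its members commute and each is diagonalizable over $K$.

(3) Necessity follows from Theorem~\ref{topt}. If $M^\nf$ is constant, then $\cS(U^\nf)M^\nf=M^\nf U^\nf$. So $U^\nf$ is constant, by Lemma~\ref{lsupp} with $p=0$.
\end{proof}

Part (3) is included to complete the list; a different criterion for it is given in~\cite{Ig26a}. Theorems~\ref{tequiv}--\ref{tpoor} also hold for invertible matrices $M$ alone. One simply omits $U$ from the statements and the proofs.

We now turn to relabelings. There are infinitely many of them, so they cannot be tested one by one. For an invertible matrix $M$ and integers $\alpha\le\beta$ put
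\[
T_{\alpha,\beta}=\cS^{\beta-1}(M)\cdots\cS^{\alpha}(M),\qquad
\Omega^{ij}_k=\pd_{u^i_k}\big(T_{\alpha,\beta}^{-1}\,\pd_{u^j_0}(T_{\alpha,\beta})\big).
\]
In the second formula, $\alpha$ and $\beta$ are chosen so that the product contains every shift of $M$ that involves $u_0$ or $u_k$.

If $T_{\alpha,\beta}$ is multiplied on both sides by invertible matrices independent of $u_0$ and $u_k$, then $\Omega^{ij}_k$ is replaced by a conjugate matrix. So the vanishing of $\Omega^{ij}_k$ does not depend on $\alpha,\beta$. It is also gauge invariant, since a gauge transformation replaces $T_{\alpha,\beta}$ by $\cS^\beta(g)T_{\alpha,\beta}\cS^\alpha(g)^{-1}$ and we may take $\alpha\ll0\ll\beta$. We obtain gauge invariants
\[
m_{ij}=\sup\{k\in\ZZ:\ \Omega^{ij}_k\ne0\},\qquad i,j=1,\dots,N,
\]
where $\sup\emptyset=-\infty$.

\begin{theorem}\label{torder}
Let $M$ be invertible and of order $\le p$. Then all $m_{ij}\le p$, and the following holds for each integer $q\ge0$.
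\begin{enumerate}
\item $M$ is gauge equivalent to a matrix of order $\le q$ if and only if all $m_{ij}\le q$.
\item $M$ can be brought to order $\le q$ by gauge transformations and relabelings if and only if
\begin{equation}\label{cyc}
m_{i_1i_2}+m_{i_2i_3}+\dots+m_{i_si_1}\le sq
\end{equation}
for all $s\ge1$ and all distinct $i_1,\dots,i_s\in\{1,\dots,N\}$.
\end{enumerate}
To test~\eqref{cyc} and to find a relabeling, it suffices to compute $\Omega^{ij}_k$ for $-(N-1)p<k\le p$.
\end{theorem}
\begin{proof}
For $\alpha\le-p$ and $\beta>0$ we have
\[
T_{\alpha,\beta}^{-1}\,\pd_{u^j_0}(T_{\alpha,\beta})=\sum_{s=-p}^{0}T_{\alpha,s}^{-1}\;\cS^s(M)^{-1}\,\pd_{u^j_0}\big(\cS^s(M)\big)\;T_{\alpha,s}.
\]
The $s$th term involves $u_\ell$ only for $\ell\le s+p$. Hence $m_{ij}\le p$ and
\begin{equation}\label{top}
\Omega^{ij}_p=T_{\alpha,0}^{-1}\;\pd_{u^i_p}\big(M^{-1}\pd_{u^j_0}(M)\big)\;T_{\alpha,0}.
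\end{equation}

(1) Necessity follows from the bound just proved and from gauge invariance. For sufficiency we iterate the reduction step of~\cite{Ig24}. Suppose $p>q$ and all $m_{ij}\le q$. By~\eqref{top},
\[
\pd_{u^j_0}\big(\pd_{u^i_p}(M)M^{-1}\big)=M\;\pd_{u^i_p}\big(M^{-1}\pd_{u^j_0}(M)\big)\;M^{-1}=0.
\]
Let $M_*$ be obtained from $M$ by substituting a generic complex vector for $u_0$. Then $\pd_{u^i_p}(M)M^{-1}=\pd_{u^i_p}(M_*)M_*^{-1}$, so $M_*^{-1}M$ does not depend on $u_p$. The gauge equivalent matrix $M_*^{-1}M\,\cS^{-1}(M_*)$ is therefore of order $\le p-1$. Repeat until the order is $\le q$.

(2) Relabelings are automorphisms of $\cF$ that commute with $\cS$. So any sequence of the allowed operations amounts to one relabeling followed by one gauge transformation. The relabeling~\eqref{relab} replaces $m_{ij}$ by $m_{ij}+r_i-r_j$. By (1), we must decide whether there are integers $r_i$ with
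\begin{equation}\label{pot}
m_{ij}+r_i-r_j\le q\qquad\text{for all } i,j.
\end{equation}
This is the classical problem of potentials on a weighted directed graph. Summing~\eqref{pot} along a cycle gives~\eqref{cyc}.

Conversely, assume~\eqref{cyc} and give the edge $i\to j$ the weight $m_{ij}-q$. No cycle has positive weight. So the largest weight $r_j$ of a path ending at $j$, the empty path included, is a finite integer. Then $r_j\ge r_i+m_{ij}-q$, which is~\eqref{pot}.

Finally, replace each $m_{ij}$ by $\max(m_{ij},-(N-1)p)$. A sum in~\eqref{cyc} that contains a changed entry is nonpositive both before and after the change. So the test is unaffected, and a solution of the new inequalities~\eqref{pot} also solves the old ones.
\end{proof}

Next we construct complete invariants. Let $M$ be of order $\le p$. For $n>p$ consider the monodromy matrix of period $n$ and its trace,
\[
\Pi_n=T(u_0\dots u_{n-1}\,u_0\dots u_{p-1}),\qquad \tau_n=\tr\Pi_n .
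\]
Each factor of $\Pi_n$ is $M$ evaluated at distinct variables, so it is defined and invertible. By~\eqref{tel}, gauge equivalent matrices of order $\le p$ have conjugate $\Pi_n$ and equal $\tau_n$.

Call $M$ \emph{irreducible} if it is not gauge equivalent to a block triangular matrix with at least two diagonal blocks. Call $M$ \emph{semisimple} if it is gauge equivalent to a block diagonal matrix with irreducible blocks.

We use two classical facts about fields of characteristic zero.
\begin{itemize}
\item The trace of any product of $d\times d$ matrices is a universal polynomial in the traces of products of at most $d^2$ of these matrices~\cite{Pro,Raz}.
\item Two finite-dimensional semisimple modules over an algebra are isomorphic if every element has the same trace on both~\cite[Ch.~XVII, \S3]{Lang}.
\end{itemize}

\begin{theorem}\label{ttrace}
Let $p\ge1$, and let $M,M'$ be semisimple invertible $d\times d$ matrices of order $\le p$.
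\begin{enumerate}
\item $M$ and $M'$ are gauge equivalent if and only if $\tau_n=\tau'_n$ for $2p\le n\le(2p+1)d^2$.
\item $\la$ is removable from $M$ if and only if $\tau_n$ does not depend on $\la$ for $2p\le n\le(2p+1)d^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The condition in (1) is necessary, as noted above. If $\la$ is removable from $M$, then by Theorem~\ref{topt} a constant conjugate of $M^\nf$ is independent of $\la$. This matrix is of order $\le p$, so the condition in (2) is necessary too.

For a block diagonal matrix, the invariants $m_{ij}$ of a block do not exceed those of the whole matrix. By Theorem~\ref{torder}(1) we may therefore assume that $M$ and $M'$ are block diagonal with irreducible blocks of order $\le p$.

\emph{Sufficiency in} (1). Let $a$ be admissible for $M$ and $M'$. For words $w$ of length $p$ or $p+1$ put $H(w)=T(awa)$. By~\eqref{concat} and~\eqref{nf},
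\begin{equation}\label{HH}
M^\nf=H(u_1\dots u_p)^{-1}\,H(u_0\dots u_p).
\end{equation}
Let $V$ be the set of complex words $w$ of these two lengths at which all factors of $H(w)$ and $H'(w)$ are defined and invertible. For each length it is Zariski dense. So a $K$-linear relation among the entries of $H(w)$ and $H'(w)$ that holds on $V$ holds identically.

The matrices $H(w)$, $w\in V$, make $K^d$ a module over the free $K$-algebra generated by $V$. This module is the direct sum of the modules given by the blocks of $M$. Each summand is simple: by~\eqref{HH}, a proper nonzero submodule would make the normal form of that block block triangular in a constant basis. So the module is semisimple, and the same holds for $M'$.

For $w^{(1)},\dots,w^{(k)}\in V$, formula~\eqref{concat} gives
\begin{equation}\label{trH}
\tr\big(H(w^{(k)})\cdots H(w^{(1)})\big)=\tau_n\big(a\,w^{(1)}a\,w^{(2)}\dots a\,w^{(k)}\big).
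\end{equation}
Here $n$ is the length of the word on the right, so $2p\le n\le(2p+1)k$. By hypothesis, the traces~\eqref{trH} agree for $M$ and $M'$ when $k\le d^2$. By the first fact above, they agree for all $k$. By the second, there is $C\in\GL_d(K)$ with $H'(w)=CH(w)C^{-1}$ on $V$, and hence identically. Now~\eqref{HH} gives $M'^{\nf}=CM^\nf C^{-1}$.

\emph{Sufficiency in} (2). Now take $M'=M|_{\la=\la_0}$, where $\la_0$ is chosen so that this matrix is defined and invertible. It need not be semisimple. Still, $\tau'_n=\tau_n$ in the stated range. So, with $a$ and $V$ chosen as above, all traces~\eqref{trH} agree for $M$ and $M'$.

Choose a basis of $\CC^d$ in which the complex matrices $H'(w)$, $w\in V$, are block triangular with irreducible families of diagonal blocks. Let $H''(w)$ be the block diagonal part of $H'(w)$ in this basis. Passing from $H'$ to $H''$ preserves the traces of all products. By Burnside's theorem each family of diagonal blocks generates a full matrix algebra, so it stays irreducible over $K$. Hence $H''(w)=CH(w)C^{-1}$ for some $C\in\GL_d(K)$. By~\eqref{HH}, the matrix $CM^\nf C^{-1}$ does not depend on $\la$.
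\end{proof}

\begin{remark}
If $(M,U)$ and $(M,U')$ are both MLRs of~\eqref{eq}, then $\cS(U'-U)M=M(U'-U)$. By Theorem~\ref{tequiv}, $U'-U=ACA^{-1}$ with a constant $C$ that commutes with $M^\nf$. Suppose $M$ is semisimple and every such $C$ is scalar. Then, among MLRs with semisimple $\cS$-part, the traces in Theorem~\ref{ttrace} determine the gauge class of $(M,U)$ up to adding a constant scalar matrix to $U$.
\end{remark}

\section{Results on Miura-type transformations}\label{smt}

An MT enlarges the field $\cF$ and so allows more gauge transformations. It could therefore make $\la$ removable, or make an MLR diagonalizable. We control this through degrees in $\la$.

Let $\Bbbk$ be $\cF_0$ or $\cF_0'$. Write a matrix $Z$ over $\Bbbk(\la)$ as $Z_*/\delta$, where $\delta$ and the entries of $Z_*$ lie in $\Bbbk[\la]$ and have no common factor. Let $\deg Z$ be the largest of their degrees in $\la$. A representation with common factors can only give a larger number. The following properties are elementary.
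\begin{enumerate}
\item[(D1)] The degrees of $Z+Z'$ and $ZZ'$ are at most $\deg Z+\deg Z'$. The number $\deg Z$ lies between the maximum and the sum of the degrees of the entries of $Z$. A nonzero scalar and its inverse have the same degree.
\item[(D2)] The degree is preserved by embeddings of the field $\Bbbk$, in particular by $\cS$ and by $\Phi^*$ for a nondegenerate MT. A derivation of $\Bbbk$, extended so that it annihilates $\la$, at most doubles the degree.
\item[(D3)] Suppose $\nu$ is algebraic over $\Bbbk(\la)$ but not over $\Bbbk$. Then the algebraic closure of $\Bbbk(\la)$ has a non-Archimedean absolute value such that $|\nu|>1$ and $\log\|Z\|\le\deg Z$ for all $Z$ over $\Bbbk(\la)$. Here $\|Z\|$ is the largest absolute value of an entry of $Z$.
\end{enumerate}
For (D3), note that the nonconstant algebraic function $\nu$ has a pole over some point $\la_*\in\overline{\Bbbk}\cup\{\infty\}$. Take the corresponding extension of the absolute value $|\varphi|=\exp(-\operatorname{ord}_{\la_*}\varphi)$.

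Put $T_n=\cS^{n-1}(M)\cdots\cS(M)M$. We say that $M$ is \emph{of bounded degree} if the sequence $\deg T_n$, $n\ge1$, is bounded. A gauge transformation replaces $T_n$ by $\cS^n(g)T_ng^{-1}$. So by (D1) and (D2) this property is gauge invariant, and it holds for $M$ if and only if it holds for $\Phi^*M$. It holds whenever $\la$ is removable.

\begin{lemma}\label{ldeg}
If $M$ is of order $\le p$ and of bounded degree, then for each $n>p$ all eigenvalues of $\Pi_n$ are algebraic over $\cF_0$. In particular, $\tau_n$ and $\det\Pi_n$ do not depend on $\la$.
\end{lemma}
\begin{proof}
The matrix $T_{nk}$ is defined at the substitution $u_\ell\mapsto u_{\ell\bmod n}$, and its value is $\Pi_n^k$. Write $T_{nk}=Z_*/\delta$ with polynomials in $u^i_\ell,\la$ that have no common factor. By Gauss's lemma this representation computes $\deg T_{nk}$. Since $\delta$ is the least common denominator, it stays nonzero under the substitution. Hence $\deg\Pi_n^k\le\deg T_{nk}$.

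Suppose an eigenvalue $\nu$ of $\Pi_n$ is not algebraic over $\cF_0$, and take the absolute value from (D3). Applying $\Pi_n^k$ to an eigenvector gives $|\nu|^k\le\|\Pi_n^k\|$. Thus $k\log|\nu|\le\deg T_{nk}$ for all $k$, a contradiction. The last assertion holds because $\cF_0$ is algebraically closed in $\cF_0(\la)$.
\end{proof}

From now on we fix a nondegenerate MT and identify $\cF$ with the subfield $\Phi^*(\cF)$ of $\cF'$.

\begin{lemma}\label{ldesc}
Let $M$ be an invertible matrix over $\cF$. Let $W$ be a matrix over $\cF'$ such that $\cS(W)M=MW$. If the entries of $W$ are algebraic over $\cF$, then they lie in $\cF$.
\end{lemma}
\begin{proof}
The entries of $W$ are algebraic over $K(u_{-m},\dots,u_m)$ for some $m$. Take $n>2m$ and let $z$ be the set of variables $u_{n-m},\dots,u_{n+m}$. Let $L\subset\cF'$ be the field generated over $K$ by the entries of $W$ and by all $u_\ell$ outside $z$. It is algebraic over the field generated over $K$ by these $u_\ell$. So the variables $z$ are algebraically independent over $L$.

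The entries of $\cS^n(W)=T_nWT_n^{-1}$ lie in $L(z)$ and are algebraic over $K(z)$. The field $\cF'$ is purely transcendental over $K$, so $K$ is algebraically closed in $L$. Therefore $K(z)$ is algebraically closed in $L(z)$; see~\cite[Ch.~VIII, \S4]{Lang}. Thus $\cS^n(W)$ is a matrix over $\cF$, and so is $W$.
\end{proof}

\begin{theorem}\label{tmt}
Let $M$ be invertible and of order $\le p$, and let $\Phi$ be any nondegenerate MT.
\begin{enumerate}
\item If $M$ is semisimple, the following are equivalent: $\la$ is removable from $M$; $\la$ is removable from $\Phi^*M$; $M$ is of bounded degree.
\item Suppose that every constant matrix commuting with $M^\nf$ is scalar, and that $\tau_n^d/\det\Pi_n$ depends on $\la$ for some $n>p$. Then $\Phi^*M$ is not gauge equivalent to any matrix that is independent of $\la$, diagonal, or constant. In particular, no MLR with $\cS$-part $\Phi^*M$ is gauge equivalent to a poor one.
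\end{enumerate}
\end{theorem}
\begin{proof}
(1) The first property implies the second because $\cF\subset\cF'$. The second implies the third, as noted above. The third implies the first by Lemma~\ref{ldeg} and Theorem~\ref{ttrace}(2), where we may assume $p\ge1$.

(2) By Lemma~\ref{ldeg}, $M$ is not of bounded degree. So $\la$ is not removable from $\Phi^*M$.

For an invertible $Z$, let $\Ad Z$ be the $d^2\times d^2$ matrix of the map $Y\mapsto ZYZ^{-1}$. Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $\Pi_n$. Then
\[
\tau_n^d/\det\Pi_n=\prod_j\sum_i\mu_i/\mu_j .
\]
So some eigenvalue $\mu_i/\mu_j$ of $\Ad\Pi_n$ is not algebraic over $\cF_0$. By Lemma~\ref{ldeg}, $\Ad M$ is not of bounded degree.

Suppose that $M'=\cS(g)Mg^{-1}$ is diagonal or constant for some invertible $g$ over $\cF'$. Then $\Ad M'$ is not of bounded degree either. We derive a contradiction in three steps, in which $n$ is a running index.

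\emph{Step 1. There is a non-scalar constant matrix $\Theta$ which commutes with $M'$, and with every matrix $Y$ over $\cF'$ such that $\deg(T'_nYT_n'^{-1})$ is bounded in $n$.}

Let $M'$ be diagonal, and let $t_{n,1},\dots,t_{n,d}$ be the diagonal entries of $T'_n$. Write $i\sim j$ if $\deg(t_{n,i}/t_{n,j})$ is bounded in $n$. By (D1) this is an equivalence relation. It has at least two classes, since $\Ad M'$ is not of bounded degree. The $(i,j)$ entry of $T'_nYT_n'^{-1}$ is $Y_{ij}t_{n,i}/t_{n,j}$. So boundedness forces $Y_{ij}=0$ for $i\not\sim j$. Take for $\Theta$ the coordinate projection onto one class.

Let $M'$ be constant. Over $\overline K$, let $\Theta$ act on the generalized eigenspace of $M'$ with eigenvalue $\mu$ as the scalar $\pd_\la(\mu)/\mu$. This matrix is fixed by the Galois group of $\overline K/K$, so its entries lie in $K$. It commutes with $M'$. Two eigenvalues $\mu,\tilde\mu$ give the same scalar if and only if $\mu/\tilde\mu\in\CC$.

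If $\Theta$ were scalar, the characteristic polynomial of $\Ad M'$ would have complex coefficients. By the Cayley--Hamilton theorem, all powers of $\Ad M'$ would then lie in a finite-dimensional complex vector space, and their degrees would be bounded. So $\Theta$ is not scalar.

Suppose $Y$ does not commute with $\Theta$. Then $Y$ has a nonzero component in a generalized eigenspace of $\Ad M'$ with an eigenvalue $\nu\in\overline K\setminus\CC$. Compose the projection onto this space with a suitable power of $\Ad M'-\nu$. We get a linear map $\Lambda$ which commutes with $\Ad M'$ and for which $\Lambda(Y)$ is a nonzero eigenvector with eigenvalue $\nu$. Thus
\[
\Lambda(T'_nYT_n'^{-1})=\nu^n\Lambda(Y).
\]
Since $\la$ is algebraic over $\CC(\nu)$, the element $\nu$ is not algebraic over $\cF'_0$. By (D3), $\deg(T'_nYT_n'^{-1})$ is unbounded. This completes Step~1.

\emph{Step 2. The entries of $W=g^{-1}\Theta g$ are algebraic over $\cF$.}

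Let $\pd$ be a derivation of $\cF'_0$ that vanishes on $\cF_0$, extended by $\pd(\la)=0$. Put $Y_n=\pd(\cS^n(g))\,\cS^n(g)^{-1}$. By (D1) and (D2),
\[
\deg Y_n\le2\deg g+\deg g^{-1}.
\]
Apply $\pd$ to $T'_n=\cS^n(g)T_ng^{-1}$. Since $\pd(T_n)=0$, we get
\[
T'_nY_0T_n'^{-1}=Y_n-\pd(T'_n)\,T_n'^{-1}.
\]
If $M'$ is constant, the last term vanishes. If $M'$ is diagonal, the left-hand side has the off-diagonal entries of $Y_n$ and the diagonal entries of $Y_0$. In both cases its degree is bounded. By Step~1, $\pd(W)=g^{-1}[\Theta,Y_0]g=0$.

A transcendence basis of $\cF'_0$ over $\cF_0$ is also one of $\cF'$ over $\cF$. We have shown that the partial derivatives of $W$ with respect to this basis vanish. In characteristic zero this means that the entries of $W$ are algebraic over $\cF$.

\emph{Step 3.} Since $\Theta$ is constant and commutes with $M'$, we have $\cS(W)M=MW$. By Lemma~\ref{ldesc}, $W$ is a matrix over $\cF$. By Theorem~\ref{tequiv}(1), $W=ACA^{-1}$ with a constant $C$ that commutes with $M^\nf$. By hypothesis $C$ is scalar. Then $W$ and $\Theta$ are scalar, which contradicts Step~1.
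\end{proof}

\begin{remark}
Semisimplicity cannot be dropped from Theorem~\ref{ttrace} or Theorem~\ref{tmt}(1). Let $E_{ij}$ denote the matrix units. The equation $\pd_t(u)=u_1-u_{-1}$ has the $2\times2$ MLR
\[
M=I+(\la u_0+u_0^2)E_{12},\qquad U=\big(\la(u_0+u_{-1})+2u_0u_{-1}\big)E_{12}.
\]
All $\tau_n$ equal $2$, as for the identity matrix. The first equation in~\eqref{rem} reads $u_0E_{12}=(\la u_0+u_0^2)[X,E_{12}]$ and has no constant solution. So $\la$ is not removable from $M$. However, $u=v_1-v_0$ is a nondegenerate MT from $\pd_t(v)=v_1-v_{-1}$, and $g=I-\la v_0E_{12}$ takes $\Phi^*M$ to $I+(v_1-v_0)^2E_{12}$.
\end{remark}

\section{Lax representations related to the Narita--Itoh--Bogoyavlensky and Zhang--Chen lattices}\label{sex}

The examples in~\cite[Sections~3,~4]{Ig25} start from two equations. The first is the Narita--Itoh--Bogoyavlensky lattice $\pd_t(b)=b_0(b_2+b_1-b_{-1}-b_{-2})$. The second is the lattice of D.~Zhang and D.~Chen~\cite{ZC},
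\[
\pd_t(z^1)=z^2_1-z^2_0,\quad
\pd_t(z^2)=z^2_0(z^1_{-1}-z^1_0)+z^3_0-z^3_{-1},\quad
\pd_t(z^3)=z^3_0(z^1_{-1}-z^1_1).
\]
Their standard MLRs, recalled in~\cite{Ig25}, have the $\cS$-parts
\begin{equation}\label{exM}
M_{\mathrm{NIB}}=\begin{pmatrix}0&1&0\\0&0&1\\-b_0&0&\la\end{pmatrix},\qquad
M_{\mathrm{ZC}}=\begin{pmatrix}0&1&0\\z^2_0&\la+z^1_0&1\\z^3_0&0&0\end{pmatrix}.
\end{equation}

\begin{theorem}\label{tex}
Let an MLR be obtained from one of these two MLRs by a finite sequence of nondegenerate MTs and gauge transformations. Then it is not gauge equivalent to a poor MLR.
\end{theorem}
\begin{proof}
Such a sequence amounts to one nondegenerate MT followed by one gauge transformation. So it suffices to check the hypotheses of Theorem~\ref{tmt}(2) for the matrices~\eqref{exM}. Here $p=0$ and $M^\nf=\Pi_1=M$.

The function $\tau_1^3/\det\Pi_1$ equals $-\la^3/b_0$ in the first case and $(\la+z^1_0)^3/z^3_0$ in the second. Both depend on $\la$.

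Let $C$ be a constant matrix commuting with $M$. Then $C$ commutes with $E_{31}$ and with $J$, where
\[
J=E_{12}+E_{23}+\la E_{33}\ \text{ for } M_{\mathrm{NIB}},\qquad J=E_{12}+E_{23}+\la E_{22}\ \text{ for } M_{\mathrm{ZC}}.
\]
The first condition gives $Ce_3=\gamma e_3$ for some $\gamma\in K$, where $e_3$ is the third basis vector. In both cases $e_3,Je_3,J^2e_3$ form a basis of $K^3$. Hence $C=\gamma I$.
\end{proof}

Let us check that the MTs in~\cite[Sections~3,~4]{Ig25} are nondegenerate. The scalar ones are
\[
b=(u_2+c)u_1u_0,\qquad u=\frac{\kappa w_2+c}{w_0w_1w_2+1}-c,\qquad c,\kappa\in\CC.
\]
For the second one we exclude $c=\kappa=0$, when it reduces to $u=0$. Each successive shift of a nonconstant scalar function involves a variable absent from the preceding shifts. So the shifts are algebraically independent.

Each of the two basic three-component MTs of~\cite[Section~4]{Ig25}, written in variables $v$, has the form
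\[
\Phi^1=v^1_0,\qquad \Phi^2=\Phi^2(v_0,v^2_1),\qquad \Phi^3=\Phi^3(v_0,v^2_1,v^3_1),
\]
where $\Phi^2$ and $\Phi^3$ depend nontrivially on their last arguments. Again each term of the sequence $\Phi^1,\Phi^2,\Phi^3,\cS(\Phi^1),\dots$ involves a new variable, so these MTs are nondegenerate.

Thus, apart from the excluded case, Theorem~\ref{tex} applies to all MLRs constructed in~\cite[Sections~3,~4]{Ig25} and to all their further nondegenerate modifications. It is observed in~\cite{Ig25} that the MLRs constructed there are not themselves poor. Theorem~\ref{tex} shows that their gauge orbits contain no poor MLR.

\begin{remark}
For a scalar equation and a matrix $M$ of order $0$, the invariants of~\cite[Theorem~3]{Ig26b} are the determinant and the traces of powers of $\Delta=\pd_{u_0}(M)M^{-1}$. For $M_{\mathrm{NIB}}$ one finds $\Delta=b_0^{-1}(E_{33}-\la E_{32})$. Hence $\det\Delta=0$ and $\tr\Delta^k=b_0^{-k}$. These functions do not depend on $\la$, although $\la$ is not removable. So that system of invariants is incomplete even for this classical example, whereas $\tau_1=\la$ detects the parameter.
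\end{remark}

\begin{thebibliography}{99}

\bibitem{Ig24} S.~Igonin, Simplifications of Lax pairs for differential-difference equations by gauge transformations and (doubly) modified integrable equations, \emph{Partial Differ. Equ. Appl. Math.} \textbf{11} (2024), 100821; arXiv:2403.12022.

\bibitem{Ig25} S.~Igonin, Matrix Lax pairs under the gauge equivalence relation induced by the gauge group action and Miura-type transformations for lattice equations, arXiv:2405.08579.

\bibitem{Ig26a} S.~Igonin, On matrix Lax representations for (1+1)-dimensional evolutionary differential-difference equations, arXiv:2604.26870.

\bibitem{Ig26b} S.~Igonin, The gauge action on semi-discrete Lax representations, its invariants, and Lax-Miura type constructions, arXiv:2604.20830.

\bibitem{IM} S.~Igonin, G.~Manno, On Lie algebras responsible for zero-curvature representations of multicomponent (1+1)-dimensional evolution PDEs, arXiv:1703.07217.

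\bibitem{Lang} S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{Mar} M.~Marvan, On the horizontal gauge cohomology and nonremovability of the spectral parameter, \emph{Acta Appl. Math.} \textbf{72} (2002), 51--65.

\bibitem{Par} W.~Parry, The Liv\v sic periodic point theorem for non-abelian cocycles, \emph{Ergodic Theory Dynam. Systems} \textbf{19} (1999), 687--701.

\bibitem{Pro} C.~Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} \textbf{19} (1976), 306--381.

\bibitem{Raz} Yu.~P.~Razmyslov, Trace identities of full matrix algebras over a field of characteristic zero, \emph{Math. USSR-Izv.} \textbf{8} (1974), 727--760.

\bibitem{Sad} V.~Sadovskaya, Cohomology of fiber bunched cocycles over hyperbolic systems, arXiv:1307.3196.

\bibitem{Sch} K.~Schmidt, Remarks on Liv\v sic' theory for nonabelian cocycles, \emph{Ergodic Theory Dynam. Systems} \textbf{19} (1999), 703--721.

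\bibitem{ZC} D.~Zhang, D.~Chen, Hamiltonian structure of discrete soliton systems, \emph{J. Phys. A} \textbf{35} (2002), 7225--7241.

\end{thebibliography}

\end{document}
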